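\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\state}[2]{\begin{equation}\label{#1}
\begin{minipage}[c]{.88\textwidth}#2\end{minipage}\end{equation}}

\begin{document}

\title{Free duals of large rank, by reduction modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Baer--Specker group, dual group, free abelian group.}

\begin{abstract}
A short algebraic proof is given of G.\,M.\,Bergman's theorem that some
subgroup of $\Z^\omega$ has a free dual of rank $2^{\aleph_0}$.
The method also gives the largest possible rank, $2^{2^{\aleph_0}}$,
which answers a question of his.
A short proof of his general theorem on groups of continuous
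functions is included.
\end{abstract}
\maketitle

\section*{Introduction.}
Write $G^*=\mathrm{Hom}(G,\Z)$ for the dual of an abelian group $G$, and
$c$ for $2^{\aleph_0}$.
Specker \cite{Specker} showed that the coordinate projections are a basis
of $(\Z^\omega)^*$.
Subgroups of $\Z^\omega$ can have far larger duals, even when they have few
endomorphisms \cite{B+G}, and Blass, Irwin and Schlitt \cite{B+I+S} raised
the problem of finding one whose dual is both uncountable and free.
Bergman \cite{Bergman} found one, with dual of rank $c$.
He refines the topology of $[0,1]$ by a density condition, shows that each
homomorphism to $\Z$ on the resulting group of continuous integer-valued
functions is concentrated at finitely many points, and then restricts the
functions to the rationals.

The proof given here needs no topology.
In \S\ref{S.near_miss} we recall a familiar group which has the right dual,
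but does not embed in $\Z^\omega$.
In \S\ref{S.main} we embed it in a \emph{quotient} of $\Z^\omega$ instead,
and check that passing to the inverse image merely adds the coordinate
projections to the dual.
That is the whole proof.

The last two sections are independent of each other.
Bergman obtains his example from a theorem about sets with two topologies;
though we have no need of that theorem, \S\ref{S.two} gives a short proof
of it, with the same hypotheses and conclusion.
In \S\ref{S.larger} we apply the method of \S\ref{S.main} to a second
group, and get a free dual of rank $2^c$.
This answers \cite[Question~11]{Bergman}; I know of no earlier answer.

Throughout, the \emph{support} of a function is the set where it is nonzero,
$1_A$ is the characteristic function of $A$, $e_y=1_{\{y\}}$, and $h_y$
denotes evaluation at $y$ on whatever group of functions is under
discussion.
The only result on duals that we assume is Specker's, which is also the
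starting point of \cite{Bergman}:
\state{d.Specker}{\cite[Satz~III]{Specker}
If $Y$ is countable and $a\in(\Z^Y)^*$, then $a(e_y)=0$ for all but
finitely many $y\in Y$, and $a=\sum_y a(e_y)\,h_y$.}

\section{A near miss.}\label{S.near_miss}
For a set $I$, let $H_I$ be the group of functions $I\to\Z$ with countable
support.
The following consequence of~\eqref{d.Specker} is well known
(cf.\ \cite[\S3]{B+S}).

\begin{lemma}\label{L.H_I}
The dual of $H_I$ is free on the maps $h_i$ $(i\in I)$.
\end{lemma}

\begin{proof}
Given $a\in H_I^*$, we may apply~\eqref{d.Specker} to its restriction to
$\Z^Y\subseteq H_I$, for any countable $Y\subseteq I$.
So $\{i\mid a(e_i)\neq0\}$ has no countably infinite subset, hence is
finite; and $a$ agrees with $\sum_i a(e_i)\,h_i$ on every such $\Z^Y$, hence
on their union $H_I$.
Evaluating at the $e_i$ shows the $h_i$ to be independent.
\end{proof}

Thus $H_c$ has the dual we want.
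It cannot be embedded in $\Z^\omega$, since by the lemma any countably many
homomorphisms $H_c\to\Z$ have some $e_i$ in their common kernel.
(Much more general non-embedding results are in \cite{B+S}.)
But it is torsion-free and has cardinality $c^{\aleph_0}=c$, and we shall
see that this is enough.

\section{Lifting to $\Z^\omega$, and proving the theorem.}\label{S.main}
Let $P$ be the set of primes.
We work in $\Z^P\cong\Z^\omega$, and reduce the $p$-th coordinate modulo $p$,
getting a surjection
\[
\pi:\ \Z^P\ \longrightarrow\ R\ =\
\Bigl(\prod_{p\in P}\Z/p\Z\Bigr)\Big/\Bigl(\bigoplus_{p\in P}\Z/p\Z\Bigr).
\]
The group $R$ is a standard example of a $\Q$-vector space: a nonzero
integer is invertible modulo all but finitely many primes, so it acts
invertibly on $R$.
As the quotient of a group of cardinality $c$ by a countable subgroup,
$R$ has cardinality $c$, and therefore dimension $c$.

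\begin{lemma}\label{L.lift}
For every torsion-free abelian group $H$ of cardinality $\leq c$, there is a
subgroup $G\subseteq\Z^P$ such that
$G^*\cong\bigl(\bigoplus_{p\in P}\Z\bigr)\oplus H^*$.
\end{lemma}

\begin{proof}
The group $H$ embeds in the vector space $\Q\otimes H$, of dimension
$\leq c$, so we may assume $H\subseteq R$.
Let
\[
G\ =\ \pi^{-1}(H).
\]
Then $G$ contains $\ker\pi$, which in turn contains all the $e_p$ and the
group $D=\prod_p p\Z$.

Let $a\in G^*$.
Apply~\eqref{d.Specker} to the homomorphism $\Z^P\to\Z$ taking $f$ to
$a\bigl((p\,f(p))_{p\in P}\bigr)$, whose value at $e_p$ is $p\,a(e_p)$.
We find that only finitely many $a(e_p)$ are nonzero, and that
$a-\sum_p a(e_p)\,h_p$ vanishes on $D$.
Now each $g\in\ker\pi$ satisfies $ng\in D$, where $n$ is the product of the
finitely many primes $p$ not dividing $g(p)$.
As $\Z$ is torsion-free, $a-\sum_p a(e_p)\,h_p$ therefore vanishes on all of
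$\ker\pi$, and so factors through $G/\ker\pi\cong H$.
Thus $a$ has the form
\[
\sum_{p\in P} n_p\,h_p\ +\ b\circ\pi
\qquad(n_p\in\Z,\text{ almost all zero};\ \ b\in H^*).
\]
Conversely, each such expression defines a member of $G^*$.
That member determines the $n_p$, as its values at the $e_p$, and then
determines $b$, because $\pi(G)=H$.
\end{proof}

Taking $H=H_c$ and using Lemma~\ref{L.H_I}, we have

\begin{theorem}[Bergman \cite{Bergman}]\label{T.main}
There is a subgroup $G\subseteq\Z^\omega$ such that $\mathrm{Hom}(G,\Z)$ is
free abelian of rank $2^{\aleph_0}$.\qed
\end{theorem}

\section{The theorem on two topologies.}\label{S.two}
Here and in the next section we use~\eqref{d.Specker} as Bergman does, by
applying it to maps $f\mapsto a(\sum_n f(n)\,g_n)$.
This gives the following.
\state{d.sums}{Let $G$ be a subgroup of $\Z^X$, and let $g_0,g_1,\dots\in G$
have disjoint supports and satisfy $\sum_n f(n)\,g_n\in G$ for all
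$f\in\Z^\omega$.
Then for each $a\in G^*$, almost all $a(g_n)$ are zero, and
$a(\sum_n g_n)=\sum_n a(g_n)$.}

Suppose now that $X$ carries two Hausdorff topologies, \emph{coarse} and
\emph{fine}.
The unqualified word ``clopen'' will refer to the fine one.
The hypotheses of \cite[\S2]{Bergman} are these.
\state{d.compact}{The coarse topology is compact and first-countable.}
\state{d.basis}{Every coarse-open set is a union of sets that are both
coarse-open and clopen.}
\state{d.partition}{Given an infinite $S\subseteq X$, one can partition $X$
into clopen sets so that infinitely many of the parts are coarse
neighborhoods of points of $S$.}

The proof below begins, like Bergman's, by attaching a finite set $S$ to a
homomorphism $a$.
He goes on to split $a$ into summands, one for each point of $S$, and to
analyze these.
We avoid that by noting that $X-S$ is $\sigma$-compact.

\begin{theorem}[{\cite[Theorem~9]{Bergman}}]\label{T.two}
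Assume \eqref{d.compact}--\eqref{d.partition}, and let $G$ be the group of
fine-continuous maps from $X$ to the discrete group $\Z$.
Then the $h_x$ $(x\in X)$ are a basis of $G^*$.
\end{theorem}

\begin{proof}
By~\eqref{d.basis}, clopen sets separate points, so the restriction map
$G\to\Z^S$ is surjective for every finite $S\subseteq X$.
Hence the $h_x$ are independent, and it suffices to show that each $a\in G^*$
annihilates the kernel of one of these restriction maps.
Note that~\eqref{d.sums} applies whenever the $g_n\in G$ are supported in
distinct parts of a partition of $X$ into clopen sets, since continuity can
be checked on each part.

Call a clopen set \emph{null} if $a$ annihilates every member of $G$
supported in it.
Let $N$ be the union of the coarse-open null sets, and $S=X-N$.
By~\eqref{d.basis}, no null set is a coarse neighborhood of a point of $S$.
If $S$ were infinite, \eqref{d.partition} would thus give a clopen partition
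with infinitely many non-null parts, contrary to~\eqref{d.sums}.
So $S$ is finite.

By first-countability, $S$ is then a countable intersection of coarse-open
sets.
So $N$ is a countable union of coarse-compact sets, and is consequently
covered by countably many of the coarse-open null sets, say $U_0,U_1,\dots$.
If $g\in G$ vanishes on $S$, its support $W$ is a clopen subset of $N$.
The null sets
\[
W_n\ =\ (W\cap U_n)-(U_0\cup\dots\cup U_{n-1}),
\]
together with $X-W$, form a clopen partition of $X$, and~\eqref{d.sums}
gives $a(g)=\sum_n a(g\,1_{W_n})=0$.
\end{proof}

Bergman's group has a feature that the group of \S\ref{S.main} lacks: it is
a subring of $\Z^\omega$ which is pure as a subgroup.
We can recover this too.
If his density condition is moved from $[0,1]$ to the binary tree,
then~\eqref{d.partition} can be verified without any estimates.

\begin{corollary}\label{C.pure}
The group in Theorem~\ref{T.main} can be chosen to be a pure subgroup and a
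subring of $\Z^\omega$.
\end{corollary}

\begin{proof}
Let $T$ be the set of finite binary sequences, let
$X=T\cup\{0,1\}^\omega$, and for $t\in T$ let $C_t$ be the set of members of
$X$ beginning with $t$.
The $C_t$ and their complements generate the usual compact metrizable
topology on $X$, which we take as the coarse one.
Call $V\subseteq X$ fine-open if for each infinite sequence $x\in V$, the set
of $n$ such that the initial segment $x|n$ lies outside $V$ has asymptotic
density $0$.
This topology contains the coarse one, so \eqref{d.compact}
and~\eqref{d.basis} hold.

An infinite $S\subseteq X$ has a coarse accumulation point $x$, and
$x\notin T$ since the points of $T$ are isolated.
The coarse-clopen sets $V_n=C_{x|n}-C_{x|(n+1)}$ partition $X-\{x\}$, and
infinitely many of them meet $S$.
Among the indices of these, choose an infinite set $A$ of density $0$.
Since $x|n\in V_n$, the set $\{x\}\cup\bigcup_{n\notin A}V_n$ is fine-open.
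With the $V_n$ $(n\in A)$, it forms the partition required
by~\eqref{d.partition}.

So the ring $G$ of Theorem~\ref{T.two} has free dual of rank $|X|=c$.
As $T$ is fine-dense, each $g\in G$ takes all its values on $T$.
Hence restriction embeds $G$ in $\Z^T\cong\Z^\omega$; and if $g|_T$ is
divisible by $m>0$, then $g/m\in G$, so the image is pure.
\end{proof}

\section{How large can the rank be?}\label{S.larger}
A subgroup of $\Z^\omega$ has at most $c$ elements, so its dual has at most
$2^c$.
To attain this bound with a free dual, Lemma~\ref{L.lift} asks only for a
torsion-free group of cardinality $\leq c$ having such a dual.
Bergman \cite[\S5]{Bergman} proposes looking at functions on $\{0,1\}^c$,
continuous for a suitable topology with a countable dense set.
Since we no longer need the dense set, we can simply use measurable functions.

For a set $I$, let $X=\{0,1\}^I$, let $\B$ be the $\sigma$-algebra on $X$
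generated by the sets $E_i=\{x\mid x(i)=1\}$ $(i\in I)$, and let $M_I$ be the
group of functions $X\to\Z$ all of whose fibers lie in $\B$.
The next lemma is a variant of the classical description of duals by
countably complete ultrafilters, due to {\L}o\'s and Balcerzyk
(see \cite[\S94]{Fuchs}, \cite{Balcerzyk}, \cite{Eda}).
We give the argument in full.

\begin{lemma}\label{L.M_I}
The dual of $M_I$ is free on the maps $h_x$ $(x\in X)$.
\end{lemma}

\begin{proof}
The $h_x$ are independent because $\B$ separates points.
Fix $a\in M_I^*$, and call a member of $\B$ \emph{null} if $a$ annihilates all
members of $M_I$ supported in it.
In $M_I$, \eqref{d.sums} applies to every sequence with disjoint supports.
Hence countable unions of null sets are null, and every disjoint family of
non-null sets is finite.

Call $A\in\B$ an \emph{atom} if it is non-null and is not the union of two
disjoint non-null members of $\B$.
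Every non-null set contains an atom, for otherwise we could split off
non-null pieces from it indefinitely.
So a maximal disjoint family of atoms is finite, say $A_1,\dots,A_r$, and its
union has null complement.
Thus $a(g)=\sum_j a(g\,1_{A_j})$, and it is enough to show that for each atom
$A$, the map $g\mapsto a(g\,1_A)$ is a multiple of some $h_x$.

For $B\in\B$, put $\mu(B)=0$ if $A\cap B$ is null, and $\mu(B)=1$ otherwise.
Then
\[
\mu(X-B)=1-\mu(B),\qquad
\mu\Bigl(\bigcup_{n\in\omega} B_n\Bigr)=\max_n\,\mu(B_n).
\]
Define $x\in X$ by $x(i)=\mu(E_i)$.
The function $B\mapsto 1_B(x)$ obeys the same two rules and agrees with $\mu$
on the generators $E_i$, so it agrees with $\mu$ on $\B$.
Given $g\in M_I$, the set $B=\{y\mid g(y)\neq g(x)\}$ does not contain $x$,
so $A\cap B$ is null.
This is the support of $g\,1_A-g(x)\,1_A$, whence $a(g\,1_A)=a(1_A)\,g(x)$.
\end{proof}

Suppose $|I|\leq c$.
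One reaches $\B$ from its generators by adjoining complements and countable
unions $\omega_1$ times, and since $c^{\aleph_0}=c$, no stage has more than
$c$ members.
So $|\B|\leq c$, and as a function is determined by its sequence of fibers,
$|M_I|\leq c$.
Applying Lemma~\ref{L.lift} to the groups $H_I$ and $M_I$, we conclude

\begin{theorem}\label{T.larger}
For each infinite cardinal $\kappa\leq c$, the free abelian groups of ranks
$\kappa$ and $2^\kappa$ both occur as duals of subgroups of $\Z^\omega$.
In particular, some subgroup of $\Z^\omega$ has free dual of rank
$2^{2^{\aleph_0}}$.\qed
\end{theorem}

If $2^c$ is the successor of $c$, this accounts for all possible infinite
ranks.
In general it leaves open

\begin{question}
Is it provable in ZFC that every cardinal between $c$ and $2^c$ is the rank
of a free group of the form $G^*$ with $G\subseteq\Z^\omega$?
\end{question}

\end{document}
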